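\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\exb}{\mathrm{ex}_{b}}
\newcommand{\exbc}{\mathrm{ex}_{b,c}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{The Connected Bipartite Tur\'an Problem for All Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caro, Patk\'os, and Tuza introduced two constants that measure how far connectivity can lower the bipartite Tur\'an number of a tree. We determine both: $\gamma_{b,c}=1/3$ and $\gamma_{b\leftrightarrow c}=1/2$. More generally, we solve both problems for prescribed color classes of arbitrary large sizes $a\le b$, up to an error $O(b)$ that does not depend on the tree. For every tree, the connected bipartite Tur\'an number is at least half of the unrestricted one. Its minimum over all trees on $k$ vertices is $kab/(2a+b)$. A single broom is extremal for both statements.
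\end{abstract}

\section{Introduction}

The Tur\'an number of a graph $F$ is the largest number of edges in an $n$-vertex graph with no copy of $F$. Erd\H{o}s and Gallai~\cite{EG} showed that for a path on $k$ vertices it is at most $(k-2)n/2$. The Erd\H{o}s--S\'os conjecture, proved in 2026 (see~\cite{RS}), gives the same bound for every tree on $k$ vertices. Disjoint cliques attain this bound, so one is led to ask what happens in connected host graphs. Kopylov~\cite{Kop} answered this for paths. Caro, Patk\'os, and Tuza~\cite{CPT1} asked how large the loss can be for a general tree. Jiang, Liu, and Salia~\cite{JLS} proved that asymptotically it is at most a factor of two, and that brooms attain this factor.

For bipartite hosts, let $\exb(a,b,T)$ be the largest number of edges in a $T$-free bipartite graph with color classes of sizes $a\le b$. Let $\exbc(a,b,T)$ be the same maximum over connected graphs; we set it to $0$ if there is no such graph. Gy\'arf\'as, Rousseau, and Schelp~\cite{GRS} determined $\exb$ for paths. Caro, Patk\'os, and Tuza~\cite{CPT2} studied both functions for general trees and defined the worst-case ratios
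\[
\gamma_{b,c}=\lim_{k\to\infty}\ \inf_{|T|\ge k}\ \limsup_{n\to\infty}\frac{\exbc(n,n,T)}{(|T|-2)n},
\qquad
\gamma_{b\leftrightarrow c}=\lim_{k\to\infty}\ \inf_{|T|\ge k}\ \limsup_{n\to\infty}\frac{\exbc(n,n,T)}{\exb(n,n,T)} .
\]
They proved $0.207\le\gamma_{b,c}\le 2/3$ and $\gamma_{b\leftrightarrow c}\ge 0.1035$.

He, Salia, and Zhu~\cite{HSZ}, and independently Bonamy, Leclere, and Picavet~\cite{BLP}, then determined $\exbc(a,b,T)$ for paths. Their formula shows that both constants are at most $1/2$. The paper~\cite{BLP} also discusses brooms. The paper~\cite{HSZ} also treats long cycles in $2$-connected hosts, and it announces work of Bai, Li, Patk\'os, Salia, and Yu on lower bounds for the ratio problem; we have not seen that work. For $\exb$, Waite and Aydin~\cite{WA} conjectured sharp linear upper bounds and proved them for several families of trees.

We determine both constants, and we do so for every ratio of the two color classes. The proof does not require knowing $\exb(a,b,T)$. We attach to each tree an explicit quantity $\Phi$ and show that both Tur\'an numbers lie essentially between $\Phi$ and $2\Phi$.

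\section{Main Results and Structure of the Paper}

All constants implied by the $O$-notation are absolute. In particular, they do not depend on the tree or on the ratio $b/a$.

Our first theorem says that connectivity costs at most half of the edges.

\begin{theorem}\label{thm:half}
Let $T$ be a tree on $k$ vertices and let $b\ge a\ge k^2$. Then
\[
\exbc(a,b,T)\ge \tfrac12\,\exb(a,b,T)-O(b).
\]
\end{theorem}

The second identifies the smallest connected Tur\'an number among trees of a given order. It also shows that the factor $1/2$ is best possible for every ratio $b/a$.

\begin{theorem}\label{thm:min}
For every $k\ge 3$ there is $n_0$ such that, for all $b\ge a\ge n_0$,
\[
\min_{|T|=k}\exbc(a,b,T)=\frac{kab}{2a+b}+O(b),
\]
where the minimum is over trees. Moreover, some tree $T$ on $k$ vertices satisfies both
\[
\exbc(a,b,T)\le\frac{kab}{2a+b}+O(b)
\qquad\text{and}\qquad
\exb(a,b,T)\ge\frac{2kab}{2a+b}-O(b).
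\]
\end{theorem}

When $b/a$ is bounded, the main terms have order $kb$, so the errors are smaller by a factor of order $k$. The extremal trees are brooms. For $r,y\ge1$, let $\Br(r,y)$ be the path on $2r$ vertices with $y$ leaves added at one of its ends.

\begin{theorem}\label{thm:broom}
For all $r,y\ge1$ and all $b\ge a\ge n_0(r,y)$,
\[
\exbc\bigl(a,b,\Br(r,y)\bigr)=\max\{rb,\,ya\}+O(b).
\]
\end{theorem}

Subsection~\ref{sub:overview} outlines the argument and Subsection~\ref{sub:tools} fixes the notation. The theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:app} we read off the two constants.

\subsection{Overview of the Proof Strategy}\label{sub:overview}

Dense $T$-free graphs are typically disjoint unions of complete bipartite graphs. If we join the pieces in a row by paths, a copy of $T$ can use the new edges only along its own paths of vertices of degree two. With suitable lengths of the joining paths, only three such paths of $T$ matter. This yields four lower bounds on $\exbc$ in terms of the color classes of $T$ and the lengths of these three paths.

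The paths that weaken the constructions also make $T$ easier to embed, because they carry almost no leaves. To exploit this, we find three nested subgraphs of a dense host, in which the minimum degree grows on one side and falls on the other. The vertices of $T$ that carry most leaves go into the innermost subgraph. This bounds $\exb$ by twice the best construction.

For brooms, we show that a connected host either has small maximum degree or has at most one dense block. In the second case we replace the other blocks by two complete bipartite graphs and apply the long cycle theorem of He, Salia, and Zhu.

\subsection{Notions and Tools}\label{sub:tools}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. The length of a path is its number of edges. A bipartite host has color classes $A$ and $B$.

Let $T$ be a tree on $k$ vertices with color classes $R$ and $S$ of sizes $r\le s$, and suppose that $T$ is not a path. A \emph{branch vertex} is a vertex of degree at least three. Deleting all branch vertices leaves a union of paths. Those containing a leaf of $T$ are \emph{legs}, and the others are \emph{threads}. There are at least three legs, and each contains exactly one leaf. Let $L_1,L_2$ be two longest legs, with $|L_1|\ge|L_2|$, and let $Q$ be a longest thread (empty if there is none). Put
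\[
w_1=\floor{\tfrac{|L_1|}2},\quad w_2=\floor{\tfrac{|L_2|}2},\quad w_3=\floor{\tfrac{|Q|}2},\quad
W=w_1+w_2+w_3,\quad \alpha=r-w_1 .
\]
The three paths together contain a matching of size $W$. Hence
\begin{equation}\label{eq:W}
W\le r\qquad\text{and}\qquad W-w_1\le\alpha .
\end{equation}
For $a\le b$ define $\Phi=\max\{\Phi_1,\Phi_2,\Phi_3,\Phi_4\}$, where
\[
\Phi_1=Wb,\qquad \Phi_2=\alpha(a+b),\qquad \Phi_3=w_1b+\alpha a,\qquad \Phi_4=(s-W)a+\alpha(b-a).
\]

We use the following standard fact, which holds because deleting an offending vertex would preserve the inequality.

\begin{lemma}\label{lem:core}
Let $p,q\ge0$ and let $G$ be bipartite with $e(G)>p|A|+q|B|$. Take an induced subgraph with the fewest vertices that satisfies the same inequality with respect to its own classes. This subgraph has an edge, its vertices in $A$ have degree greater than $p$, and its vertices in $B$ have degree greater than $q$.
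\end{lemma}

Two known theorems are needed, both only for brooms.

\begin{theorem}[He, Salia, and Zhu~\cite{HSZ}]\label{thm:HSZ}
Let $b\ge a\ge\ell\ge4$. A $2$-connected bipartite graph with classes of sizes $a$ and $b$ and no cycle of length at least $2\ell$ has at most $(\ell-2)b+2(a-\ell+2)$ edges.
\end{theorem}

Let $F$ be a $2$-connected bipartite graph or a single edge. Write $m(F)$ for the size of its larger class and $2\rho(F)$ for the length of its longest cycle, with $\rho(F)=1$ for an edge. Then
\begin{equation}\label{eq:block}
e(F)\le(\rho(F)+1)\,m(F).
\end{equation}
This is clear if the smaller class has at most $\rho(F)$ vertices. That includes the case $\rho(F)\le2$, in which $F$ is an edge or $K_{2,m(F)}$. Otherwise apply Theorem~\ref{thm:HSZ} with $\ell=\rho(F)+1$.

\begin{theorem}[Fan~\cite{Fan}]\label{thm:Fan}
Let $u,w$ be distinct vertices of a $2$-connected graph, and let $d$ be the average degree of the remaining vertices. Then some $u$--$w$ path has length at least $d$.
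\end{theorem}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Connected Bipartite Graphs Without a Given Tree}

If $T$ is any tree with matching number $\nu$ and $b\ge a\ge k$, then
\begin{equation}\label{eq:nu}
\exbc(a,b,T)\ge(\nu-2)b .
\end{equation}
For $\nu\ge3$, join $\nu-2$ vertices of $A$ to all of $B$, and join the rest of $A$ to one vertex of $B$. This graph is connected and has a vertex cover of size $\nu-1$. It is the extremal graph for paths from~\cite{HSZ}.

The other constructions join complete bipartite graphs by paths, an idea used in~\cite{CPT2} and, with cliques, in~\cite{JLS}. Let $T$ not be a path, and put $h=w_3+1$, so that $2h>|Q|$. A \emph{chain} consists of disjoint connected bipartite graphs $U_1,\dots,U_t$, called \emph{units}, and a \emph{link} for each $i<t$. The link is a path from a $B$-vertex of $U_i$ to an $A$-vertex of $U_{i+1}$ with at least $2h$ inner vertices, all of them new. Half of these inner vertices lie in each class.

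\begin{lemma}\label{lem:chain}
In any copy of $T$ in a chain, all branch vertices lie in one unit $U_i$. For each class $X\in\{R,S\}$, this unit contains at least $|X|-w_1-w_2-2$ vertices of $X$. If $i\in\{1,t\}$, it contains at least $|X|-w_1-1$ of them.
\end{lemma}

\begin{proof}
Inner vertices of links have degree two, so all branch vertices lie in units. If two of them were in different units, the path of $T$ between them would contain a whole link. The inner vertices of that link would lie in one thread, contradicting $2h>|Q|$.

At most two edges of the chain leave $U_i$, and at most one does if $i\in\{1,t\}$. These edges are bridges. The part of $T$ beyond such an edge, if nonempty, is connected, contains a leaf, and has no branch vertex. So it lies in a leg, and two such parts lie in different legs. Finally, a path on at most $|L_j|$ vertices has at most $w_j+1$ vertices in each class.
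\end{proof}

\begin{proposition}\label{prop:lower}
If $T$ is not a path and $b\ge a\ge k^2$, then $\exbc(a,b,T)\ge\Phi-O(b)$.
\end{proposition}

\begin{proof}
We treat the four terms in turn. Errors of size $O(k^2)$ are absorbed into $O(b)$.

\medskip\noindent\textbf{The term $\Phi_1$.} This follows from~\eqref{eq:nu}, since $\nu\ge W$.

\medskip\noindent\textbf{The term $\Phi_2$.} We may assume that $p:=\alpha-2\ge1$. Take a chain with two complete bipartite units and a link with $2h$ inner vertices. The first unit has $p$ vertices in $A$ and $b-h-p$ in $B$. The second has $a-h-p$ vertices in $A$ and $p$ in $B$. By Lemma~\ref{lem:chain}, a copy of $T$ would have at least $r-w_1-1=p+1$ vertices of each class in one unit, which is impossible. The chain has at least $p(a+b)-O(k^2)$ edges.

\medskip\noindent\textbf{The term $\Phi_3$.} If $\alpha>w_1$, then $\Phi_3\le\Phi_2$. So let $\alpha\le w_1$. We may assume that $w_1\ge4$, as otherwise $\Phi_3=O(b)$. Put $p=w_1-3$ and $q=\max\{\alpha-1,1\}$. Then
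\[
1\le p,q\le w_1-1\qquad\text{and}\qquad p+q\le r-2 .
\]
Take $K_{p,\,b-q}$ and $K_{a-p,\,q}$, where the first index counts vertices of $A$, and join them by a single edge $f$ between $A$ and $B$. This graph has at least $pb+qa-O(k^2)=\Phi_3-O(b)$ edges.

Suppose it contains $T$. Each of the two pieces has a vertex cover of size less than $w_1$, so neither contains $L_1$. Hence $f$ is an edge of $L_1$. One component of $T-f$ is then a path on some number $j$ of vertices, and it has at least $\floor{j/2}$ vertices in each class. The other component has at least $r-\lceil j/2\rceil$ vertices in each class. The two components lie in different pieces, so $p+q\ge r-1$, a contradiction.

\medskip\noindent\textbf{The term $\Phi_4$.} We may assume that $s-W\ge5$, as otherwise $\Phi_4\le\Phi_2+O(b)$. Put $m=s-w_1-w_2-3$, so that $m-h=s-W-4>0$ and $m+h\le k$.

We build a chain whose last unit, the \emph{tail}, has $a_0$ vertices in $A$ and $a_0+b-a$ vertices in $B$. The tail is specified below, and in both cases $a-a_0\ge k$. The other units are $\floor{(a-a_0)/(m+h)}$ copies of $K_{m,m}$. Every link has $2h$ inner vertices, except that the last is lengthened to use all remaining vertices. Since $m^2\ge(m+h)(m-h)$, the copies of $K_{m,m}$ contain at least
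\begin{equation}\label{eq:blocks}
(s-W-4)(a-a_0-k)
\end{equation}
edges. By Lemma~\ref{lem:chain} applied to the class $S$, the branch vertices of a copy of $T$ cannot lie in a $K_{m,m}$. So they lie in the tail.

If $\alpha\ge3$, let $a_0=\alpha-2$ and let the tail be complete bipartite. By Lemma~\ref{lem:chain}, it would have to contain at least $\alpha-1$ vertices of each class, so the chain is $T$-free. The tail adds at least $(\alpha-2)(b-a)$ edges to~\eqref{eq:blocks}, for a total of at least $\Phi_4-O(b)$.

Now let $\alpha\le2$, and put $\beta=s-w_1\ge s-W$. We may assume that $\beta a\ge21b$, as otherwise $\Phi_4=O(b)$. In particular, $\beta\ge21$. The tree $T-L_1$ has at most two vertices in $R$ and at least $\beta-1$ in $S$. So the maximum degree $\Delta$ of $T$ satisfies $\Delta\ge(\beta-1)/2\ge\beta/3+3$.

Put $a_0=\lceil3b/\beta\rceil\le a/7+1$. For the tail, take a path on $2a_0$ vertices and attach $b-a$ pendant vertices to its $A$-vertices, at most $\Delta-3$ to each. Let the last link enter at the end of this path that lies in $A$. Every vertex of the tail has degree less than $\Delta$ in the chain, so the chain is $T$-free. Since $\beta a_0=O(b)$, the quantity~\eqref{eq:blocks} is at least $(s-W)a-O(b)=\Phi_4-O(b)$.
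\end{proof}

\subsection{Embedding Trees in Dense Bipartite Graphs}

Greedy embedding after Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:greedy}
\exb(a,b,T)\le(s-1)a+(r-1)b
\end{equation}
for every tree. We improve this for trees with long legs or threads. Weighted minimal subgraphs are also the main tool in~\cite{WA}; here we use a nested sequence of them.

\begin{proposition}\label{prop:upper}
Suppose that $T$ is not a path. Let $p,q\ge r$ be integers with
\[
p+q\ge\max\{r+s-W,\ 4\alpha\}.
\]
Then every bipartite graph $G$ with $e(G)>p|A|+q|B|$ contains $T$.
\end{proposition}

\begin{proof}
Put $\sigma=p+q$.

\medskip\noindent\textbf{Nested subgraphs.} Let $G_0$ be an induced subgraph with the fewest vertices such that $e(G_0)>p|A_0|+q|B_0|$, where $A_0\subseteq A$ and $B_0\subseteq B$ are its classes. The hypotheses are symmetric in $(A,p)$ and $(B,q)$, so we may assume that $|A_0|\le|B_0|$. Put
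\[
\theta_0=q,\qquad\theta_1=\alpha,\qquad\theta_2=r-W,
\]
and note that $\theta_0\ge\theta_1\ge\theta_2\ge0$. We find $G_0\supseteq G_1\supseteq G_2$, where $G_i$ has classes $A_i$ and $B_i$, such that
\begin{equation}\label{eq:nest}
e(G_i)>(\sigma-\theta_i)|A_i|+\theta_i|B_i|\qquad\text{and}\qquad|A_i|\le|B_i| .
\end{equation}

Suppose that $G_{i-1}$ satisfies~\eqref{eq:nest}. As $|A_{i-1}|\le|B_{i-1}|$, the first inequality remains true for $G_{i-1}$ when $\theta_{i-1}$ is lowered to $\theta_i$. Let $G_i$ be an induced subgraph of $G_{i-1}$ with the fewest vertices that satisfies this new inequality. If $G_i=G_0$, then $|A_i|\le|B_i|$ already holds. Otherwise the minimality of $G_0$ gives $e(G_i)\le p|A_i|+q|B_i|$. Comparing the two bounds, we get $(q-\theta_i)(|B_i|-|A_i|)>0$, and again $|A_i|\le|B_i|$.

By Lemma~\ref{lem:core}, inside $G_i$ the vertices of $A_i$ have degree greater than $\sigma-\theta_i\ge p\ge r$, and the vertices of $B_i$ have degree greater than $\theta_i$.

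\medskip\noindent\textbf{Nested subtrees.} Let $\Lambda$ be the set of leaves of $T$ that lie in $S$ and outside $L_1\cup L_2$. Root $T$ at a vertex of $R$. Every non-leaf of $S$ has a child in $R$, so there are at most $r-1$ of them. Hence
\[
|S\setminus\Lambda|\le r+1 .
\]
Let $T_0=T-\Lambda$ and $T_1=T_0-L_1$. The forest $T_1-L_2-Q$ has at most two components, and it contains the neighbor of every vertex of $\Lambda$. Let $T_2$ be a component for which the set $\Lambda_2\subseteq\Lambda$ of leaves adjacent to $T_2$ satisfies $|\Lambda_2|\ge|\Lambda|/2$. For $i=0,1,2$, the tree $T_i$ has at most $\theta_i$ vertices in $R$ and at most $r+1$ in $S$.

\medskip\noindent\textbf{The embedding.} We map $R$ into $A$ and $S$ into $B$. The degree bounds allow us to embed $T_2$ greedily in $G_2$, extend it to $T_1$ in $G_1$, and extend that to $T_0$ in $G_0$. It remains to place the leaves in $\Lambda$.

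We first show that
\begin{equation}\label{eq:z}
|\Lambda_2|\ge z:=s+\alpha-\sigma .
\end{equation}
From $\sigma\ge r+s-W$ and~\eqref{eq:W} we get $z\le W-w_1\le\alpha$. Also $\sigma-r\ge\sigma/2\ge2\alpha$. Therefore
\[
|\Lambda|\ge s-r-1=z+(\sigma-r)-\alpha-1\ge z+\alpha-1\ge2z-1 .
\]
Since $z$ is an integer, \eqref{eq:z} follows.

Now place the leaves of $\Lambda\setminus\Lambda_2$ one at a time. Their neighbors lie in $A_1$ and have degree greater than $\sigma-\alpha\ge s-|\Lambda_2|$. Fewer than $s-|\Lambda_2|$ vertices of $B$ are occupied before each step, so a free neighbor exists. Finally place $\Lambda_2$. The neighbors of these leaves lie in $A_2$ and have degree greater than $\sigma-r+W\ge s$, so this succeeds as well.
\end{proof}

\begin{proposition}\label{prop:2phi}
If $T$ is not a path and $a\le b$, then $\exb(a,b,T)\le2\Phi$.
\end{proposition}

\begin{proof}
Put $p=\max\{r,s-W\}$ and $q=r$. If $p+q\ge4\alpha$, then Proposition~\ref{prop:upper} gives
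\[
\exb(a,b,T)\le\max\{r(a+b),\ (s-W)a+rb\}.
\]
The second term equals $\Phi_3+\Phi_4$. Since $r=w_1+\alpha$, the first is at most $2\Phi_3$ when $\alpha\le w_1$, and at most $2\Phi_2$ when $\alpha>w_1$.

If $p+q<4\alpha$, then $2\alpha>r$ and $4\alpha>r+s-W$. So Proposition~\ref{prop:upper} applies with both coefficients equal to $2\alpha$, and it gives $\exb(a,b,T)\le2\Phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
If $T$ is not a path, combine Propositions~\ref{prop:lower} and~\ref{prop:2phi}. If $T$ is a path, then $\nu=r$ and $s\le r+1$. So~\eqref{eq:greedy} gives $\exb(a,b,T)\le2rb$, while~\eqref{eq:nu} gives $\exbc(a,b,T)\ge(r-2)b$.
\end{proof}

\subsection{Connected Bipartite Graphs Without a Broom}

\begin{proof}[Proof of Theorem~\ref{thm:broom}]
Let $T=\Br(r,y)$ and $k=2r+y$. The classes of $T$ have sizes $r$ and $r+y$, and $\nu=r$. So~\eqref{eq:nu} gives the lower bound $rb-O(b)$. The lower bound $ya-O(b)$ is trivial for $y=1$. For $y\ge2$ it follows from Proposition~\ref{prop:lower}, since then $W=r-1$ and $\Phi_4\ge ya$.

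For the upper bound we may assume that $y\ge r$, because $\Br(r,y)\subseteq\Br(r,r)$ otherwise. Let $G$ be a connected $T$-free bipartite graph with classes of sizes $a\le b$, where $a$ is large in terms of $k$.

Suppose first that all degrees are less than $k$. Then every vertex $u$ starts a shortest path on $2r$ vertices, and such a path contains just one neighbor of $u$. Hence all degrees are at most $y$, and $e(G)\le ya$.

So assume that some vertex has degree at least $k$. Since $G$ is $T$-free,
\begin{equation}\label{eq:big}
\text{no path on $2r$ vertices starts at a vertex of degree at least $k$.}
\end{equation}
By connectivity, all paths of $G$ have fewer than $4r$ vertices, and every block $F$ has $\rho(F)\le r-1$.

We will use the following observation twice. If $F$ and $F'$ are distinct blocks, then some vertex $w$ of $F$ starts a path on at least $2\rho(F')$ vertices that meets $F$ only in $w$. To see this, walk from $F$ to a longest cycle of $F'$ and then around it, or along $F'$ if it is an edge.

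Put
\[
\pi=\Bigl(\frac1r+\frac1{y+1}\Bigr)^{-1}.
\]
Then $\pi\ge r/2$ and $\pi(a+b)\le\max\{rb,(y+1)a\}$. Call a block $F$ \emph{heavy} if $e(F)>(\pi+2)|F|$. In a heavy block, the average degree of all but any two vertices is at least $(2e(F)-2|F|)/|F|>2\pi+2$. So by Theorem~\ref{thm:Fan},
\begin{equation}\label{eq:fan}
\text{any two vertices of a heavy block are joined in it by a path of length at least $r+2$.}
\end{equation}

\begin{claim}
$G$ has at most one heavy block.
\end{claim}

\begin{proof}
Let $F$ and $F'$ be distinct heavy blocks with $\rho(F)\le\rho(F')$, and take $w\in F$ from the observation. Let $n_1\le n_2$ be the class sizes of $F$, and put $\theta=r-1-\rho(F)\ge0$. By~\eqref{eq:block} we have $e(F)\le(r-\theta)n_2$. As $F$ is heavy, $r-\theta>\pi$, and so $\theta<r/2$.

Suppose that every vertex of the smaller class, except perhaps $w$, has degree at most $y+1+\theta$ in $F$. Then $e(F)-|F|\le(y+1+\theta)n_1$, and hence
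\[
|F|=n_1+n_2\ge\bigl(e(F)-|F|\bigr)\Bigl(\frac1{y+1+\theta}+\frac1{r-\theta}\Bigr)\ge\frac{e(F)-|F|}{\pi}.
\]
The last step uses $(y+1+\theta)(r-\theta)\le(y+1)r$, which holds as $y\ge r$. This contradicts heaviness. So some vertex $u\ne w$ has at least $y+\theta+2$ neighbors in $F$.

By~\eqref{eq:fan}, $F$ contains a path from $w$ to $u$ of length at least $2\theta+2$. If this path contains more than $\theta+2$ neighbors of $u$, follow it from $w$ only as far as the $(\theta+2)$-th of them, and then step to $u$. The neighbors of $u$ lie in one class, so the new path still has length at least $2\theta+2$. In either case we get a path that misses at least $y$ neighbors of $u$ in $F$.

Reverse this path and continue it from $w$ as in the observation. The result starts at $u$, has at least $2\theta+2+2\rho(F)=2r$ vertices, and still misses $y$ neighbors of $u$. This gives a copy of $T$, a contradiction.
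\end{proof}

A block $F$ that is not heavy satisfies $e(F)\le(\pi+3)(|F|-1)$. This follows from the definition if $|F|\ge\pi+3$, and from $e(F)\le\binom{|F|}2$ otherwise. The numbers $|F|-1$ sum to $a+b-1$ over all blocks. So the blocks that are not heavy contain at most $\max\{rb,ya\}+O(b)$ edges in total. By~\eqref{eq:block}, a heavy block with at most $b/r$ vertices adds at most $b$ edges. We may therefore assume that there is a heavy block $F$ with $|F|>b/r$. If $F=G$, then~\eqref{eq:block} gives $e(G)\le rb$, so assume that $F\ne G$.

Let $t$ be the largest value of $\rho(F')$ over the blocks $F'\ne F$. Take $w\in F$ from the observation, applied to a block attaining $t$. By~\eqref{eq:block}, each block $F'\neq F$ has at most $(t+1)(|F'|-1)$ edges, so
\begin{equation}\label{eq:rest}
e(G)\le e(F)+(t+1)(a+b-|F|).
\end{equation}
The graph $F-w$ is connected, has at least $b/r-1$ vertices, and has no path on $4r$ vertices. Since $b$ is large, it has a vertex $u$ of degree at least $k$. By~\eqref{eq:big} and the choice of $w$, every $u$--$w$ path in $F$ has length at most $2r-1-2t$. Together with~\eqref{eq:fan}, this gives $2t\le r-3$.

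We now form an auxiliary bipartite graph $G^*$ from $F$ and two new complete bipartite graphs $K^1$ and $K^2$. The graph $K^1$ has $t+1$ vertices on the $A$-side and $|B\setminus V(F)|+2$ on the $B$-side. The graph $K^2$ has $|A\setminus V(F)|+2$ vertices on the $A$-side and $t+1$ on the $B$-side. Join each $K^i$ to $u$ and $w$ by two disjoint edges that respect the sides. Then $G^*$ is $2$-connected, $m(G^*)\le b+t+3$, and $e(G^*)\ge e(G)$ by~\eqref{eq:rest}.

A $u$--$w$ path through $K^i$ has length at most $2t+4$. A cycle of $G^*$ either lies in one of $F,K^1,K^2$, or consists of $u$--$w$ paths through two of them. Its length is therefore at most
\[
\max\{2r-2,\ (2r-1-2t)+(2t+4),\ 4t+8\}\le2r+3 .
\]
Hence $\rho(G^*)\le r+1$, and~\eqref{eq:block} gives
\[
e(G)\le e(G^*)\le(r+2)(b+t+3)=rb+O(b).\qedhere
\]
\end{proof}

\subsection{The Minimum over All Trees}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
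For the lower bound, let $T$ be a tree on $k$ vertices. If $T$ is a path, then~\eqref{eq:nu} gives $\exbc(a,b,T)\ge kb/2-O(b)$, which suffices. Otherwise, since $w_1+s=k-\alpha$,
\[
\Phi\cdot\Bigl(\frac2b+\frac1a\Bigr)\ge\frac{\Phi_1}b+\frac{\Phi_3}b+\frac{\Phi_4}a
=k+\alpha\Bigl(\frac ab+\frac ba-2\Bigr)\ge k .
\]
Thus $\Phi\ge kab/(2a+b)$, and Proposition~\ref{prop:lower} applies.

It remains to find the tree in the second statement. Put $r=\floor{ka/(2a+b)}$ and $y=k-2r\ge1$. If $r=0$, then $ka<3b$ and the star works, because $\exbc(a,b,K_{1,k-1})\le ka$. Otherwise let $T=\Br(r,y)$. Both $rb$ and $ya$ equal $kab/(2a+b)+O(b)$, so Theorem~\ref{thm:broom} gives the bound on $\exbc(a,b,T)$.

For the bound on $\exb(a,b,T)$, put $s=r+y$. Take the disjoint union of $K_{r-1,\,b-a}$ and $\floor{(a-r+1)/(s-1)}$ copies of $K_{s-1,s-1}$, and add isolated vertices to fill the classes. This graph is $T$-free, and it has at least
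\[
(s-1)(a-2k)+(r-1)(b-a)=ya+rb-O(b)=\frac{2kab}{2a+b}-O(b)
\]
edges.
\end{proof}

\section{Applications of the Main Theorems}\label{sec:app}

Taking $a=b$ settles the two problems of Caro, Patk\'os, and Tuza.

\begin{corollary}
We have $\gamma_{b,c}=1/3$ and $\gamma_{b\leftrightarrow c}=1/2$.
\end{corollary}

\begin{proof}
For $a=b=n$, the extremal tree in the proof of Theorem~\ref{thm:min} depends only on $k$. So that theorem gives
\[
\min_{|T|=k}\ \limsup_{n\to\infty}\frac{\exbc(n,n,T)}{n}=\frac k3+O(1),
\]
and hence $\gamma_{b,c}=1/3$.

Disjoint copies of $K_{s-1,s-1}$ show that $\exb(n,n,T)\ge(k/2-1)(n-k)$ for every tree $T$ on $k$ vertices. By Theorem~\ref{thm:half}, it follows that $\exbc(n,n,T)/\exb(n,n,T)\ge1/2-O(1/k)$ for large $n$. The extremal tree of Theorem~\ref{thm:min} has ratio at most $1/2+O(1/k)$.
\end{proof}

The same argument works for classes of sizes $n$ and $\floor{\lambda n}$, for any fixed $\lambda\ge1$. The first constant, still normalized by $(|T|-2)n$, becomes $\lambda/(2+\lambda)$. The second is $1/2$ for every $\lambda$.

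Propositions~\ref{prop:lower} and~\ref{prop:2phi} also locate both Tur\'an numbers of an individual tree. If $T$ is not a path and $b\ge a\ge k^2$, then
\[
\Phi-O(b)\le\exbc(a,b,T)\le\exb(a,b,T)\le2\Phi .
\]
The brooms of Theorem~\ref{thm:min} attain both ends of this interval at once, up to $O(b)$. We do not determine where $\exbc(a,b,T)$ lies within the interval for a general tree.

\begin{thebibliography}{99}

\bibitem{BLP} M.~Bonamy, T.~Leclere, and T.~Picavet, Bipartite Tur\'an number of paths and other trees, preprint, 2025.

\bibitem{CPT1} Y.~Caro, B.~Patk\'os, and Z.~Tuza, Connected Tur\'an number of trees, arXiv:2208.06126.

\bibitem{CPT2} Y.~Caro, B.~Patk\'os, and Z.~Tuza, Bipartite Tur\'an number of trees, arXiv:2502.09052.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{Fan} G.~Fan, Long cycles and the codiameter of a graph, I, \emph{J. Combin. Theory Ser. B} 49 (1990), 151--180.

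\bibitem{GRS} A.~Gy\'arf\'as, C.~C.~Rousseau, and R.~H.~Schelp, An extremal problem for paths in bipartite graphs, \emph{J. Graph Theory} 8 (1984), 83--95.

\bibitem{HSZ} Z.~He, N.~Salia, and X.~Zhu, The connected bipartite Tur\'an problem for long cycles and paths, arXiv:2511.07913.

\bibitem{JLS} S.~Jiang, H.~Liu, and N.~Salia, How connectivity affects the extremal number of trees, arXiv:2303.10400.

\bibitem{Kop} G.~N.~Kopylov, On maximal paths and cycles in a graph, \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{RS} O.~Riordan and A.~Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893.

\bibitem{WA} L.~Waite and N.~Aydin, Bipartite extremal numbers of trees, arXiv:2607.29579.

\end{thebibliography}

\end{document}
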